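\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\M}{{\cal M}}
\newcommand{\z}{{\cal Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\wb}{\bar w}

\begin{document}

\title{\bf Paths for the $\M(k+1,\al k+\al+1)$ models\\ and the dual $\al$-graded $\z_k$ parafermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf ABSTRACT}
\medskip
Jacob and Mathieu described the minimal models $\M(k+1,2k+3)$ by paths on a half-integer lattice, and showed that $q\to1/q$ relates them to the graded $\z_k$ parafermions. We extend this duality to $\M(k+1,\al k+\al+1)$ for every integer $\al\ge2$. The paths lie on a lattice of spacing $1/\al$ and have the same weight function as the unitary ones. We determine the infinite-length limit of their dual generating functions for all boundary conditions. The limits are the branching functions of the coset $\big(\widehat{sl}(2|1)_{-k/(k+1)}\oplus\widehat{sl}(2)_{\al-1}\big)/\widehat{gl}(2)$. For $\al=2$ these reduce to the graded parafermionic characters.

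\section{Introduction}

Lattice paths enumerate the states of a conformal module without any subtraction of singular vectors. At finite length, their generating function is a polynomial. Its terms of low degree and its terms of high degree, which are exchanged by $q\leftrightarrow1/q$, can converge to the characters of two different theories.

The basic example is the Andrews-Baxter-Forrester model \cite{ABF}. Its paths are weighted by assigning $x/2$ to each straight vertex, where $x$ is the abscissa. They describe the unitary models $\M(k+1,k+2)$, and their duals describe the $\z_k$ parafermions \cite{ZF}. Jacob and Mathieu \cite{JM} found a second example by keeping this weight, halving the lattice spacing and forcing the peaks to be at integer positions. Their paths describe $\M(k+1,2k+3)$ and are dual to the graded parafermions $\widehat{osp}(1|2)_k/\widehat u(1)$ of \cite{CRS}.

These are the cases $\al=1,2$ of the family
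\begin{equation}
\M(k+1,N),\qquad N=\al(k+1)+1 .
\end{equation}
Two difficulties were recorded in the conclusion of \cite{JM}. The obvious extension of the paths to $\al>2$ does not give irreducible characters, and no coset explanation of the duality was found.

Later work has concentrated on the Virasoro side at $\al=2$. Blondeau-Fournier, Mathieu and Welsh proved that the half-lattice paths generate the characters of $\M(p,2p\pm1)$, and derived fermionic and $q$-trinomial formulae \cite{BMW}. Feh\'er, Pearce and Vittorini-Orgeas identified the sums of \cite{JM} with those of a $2\times2$ fused RSOS model \cite{FPV}. For $n\times n$ fusion, Tartaglia and Pearce conjectured that the configuration sums converge to characters of the level-$n$ cosets $\M(M,M',n)$, with $M\ge2$ \cite{TP}. The duals of the present family correspond formally to $(M,M',n)=(1,N,\al)$. The Kac table is then empty, and that conjecture gives no candidate.

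Our main result is the determination of the dual theory for all $\al$ and $k$. We first give a constraint on the extrema that produces the right paths, and compute their generating function. We then prove that the dual limits are the characters of
\begin{equation}\label{coset}
\frac{\widehat{sl}(2|1)_{-k/(k+1)}\oplus\widehat{sl}(2)_{\al-1}}{\widehat{sl}(2)_{N/(k+1)-2}\oplus\widehat u(1)},
\qquad c=\frac{6(k+1)}{N}-\frac{6}{\al+1}-1 .
\end{equation}
We call these theories the $\al$-graded $\z_k$ parafermions. At $\al=1$ and $2$, the central charge takes the known values $2(k-1)/(k+2)$ and $-3/(2k+3)$.

The finite-length formula is a preparatory step. It is an alternating sum of the $q$-multinomials of Schilling and Warnaar \cite{Sch,War}, of the type considered in \cite{SW,TP,FPV}. The new step is the dual limit. It cannot be taken term by term, because the terms cancel up to an order quadratic in the length. For $k=1$, where the $\z_k$ factor is trivial, a duality between $\M(2,2\al+1)$ and a fractional-level coset appears in \cite{War}. To our knowledge, the dual theory was not known for $\al\ge3$ and $k\ge2$.

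The paths are defined in Sect.~2 and enumerated in Sect.~3. The duality is stated and proved in Sect.~4, and the coset (\ref{coset}) is identified in Sect.~5. Auxiliary identities are proved in the two appendices. We write $(x)_n=\prod_{j=0}^{n-1}(1-xq^j)$ and $\eta=q^{1/24}(q)_\infty$.

\section{Paths for the finitized $\M(k+1,\al k+\al+1)$ models}

\subsection{Description of the paths}

Fix integers $\al\ge2$ and $k\ge1$. Abscissae are multiples of $1/\al$. It is convenient to label heights by integers $h$; the ordinate used in \cite{JM} is $(h-1)/\al$.

\medskip
\noindent{\bf $\M^{[k,\al]}$ paths} {\it of integer length $L$ are sequences of heights $h_x\in\{1,\dots,N-1\}$, for $x=0,\frac1\al,\dots,L+\frac1\al$, in which successive heights differ by $+1$ (NE edge) or $-1$ (SE edge). At a non-integer abscissa, a peak must have height $h\equiv1$ and a valley must have height $h\equiv0$ modulo $\al$. The boundary conditions are $h_0=a$, $h_L=b$ and a final NE edge, where}
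\begin{equation}\label{bc}
b=\al\rho+i,\qquad 0\le\rho\le k-1,\qquad 1\le i\le\al .
\end{equation}

The pair of heights $(\al r,\al r+1)$, with $1\le r\le k$, is called the $r$-th band. These are the shaded bands of \cite{FW}. The constraint says that between two integer abscissae, a path can turn only inside a band.\footnote{A path that leaves a height $b>\al k$ by a NE edge cannot be continued to length $L+1$, so (\ref{bc}) excludes nothing of interest. A final SE edge is covered by the reflection $h\to N-h$, which preserves the constraint.}

For $\al=2$ and $a$ odd, the heights at half-integer abscissae are even. Peaks are then forbidden there and valleys are allowed, which is the rule of \cite{JM}.

\subsection{The weight and its dual}

Each vertex with $0<x\le L$ is either straight or an extremum. As in \cite{JM}, we consider the three weights
\begin{equation}
w=\sum_{\rm straight}\frac x2,\qquad w^*=\sum_{\rm extrema}\frac x2,\qquad \wb=\sum_{\rm peaks}x .
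\end{equation}
Clearly $w+w^*=L(\al L+1)/4$. Every maximal run of SE edges starts at a peak or at $x=0$, and ends at a valley. There are $(\al L+a-b)/2$ SE edges in all, so that
$w^*=\wb+L/4+(a-b)/4\al$. The generating functions
\begin{equation}
X_L(a,b;q)=\sum_{\rm paths}q^{w},\qquad Y_L(a,b;q)=\sum_{\rm paths}q^{\wb}
\end{equation}
are therefore dual to each other:
\begin{equation}\label{XY}
X_L(a,b;q)=q^{\frac{\al L^2}4-\frac{a-b}{4\al}}\;Y_L(a,b;q^{-1}).
\end{equation}

\section{Generating function of the paths}

\subsection{Recurrence relations}

Fix $a$, and weight all paths by $\wb$. For $1\le b\le N-1$, let $Y^\pm_L(b)$ count the initial segments that reach $(L,b)$, with a formal NE ($+$) or SE ($-$) edge appended. Thus $Y_L=Y_L^+$ and $Y_0^\pm(b)=\delta_{a,b}$. Let $U_e^\pm(r)$ count the initial segments of $e$ edges whose last edge is a NE ($+$) or SE ($-$) edge of the $r$-th band. We set
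\begin{equation}\label{wall}
U^+_e(0)=U^-_e(k+1)=0 .
\end{equation}

Take $e=\al L+p+1$ with $0\le p\le\al-1$, and consider a segment counted by $U_e^\pm(r)$. Either it is straight from the abscissa $L$ onward, or it has a last extremum at a non-integer abscissa larger than $L$. That extremum is fewer than $\al$ edges away, so the constraint places it in the $r$-th band. Hence
\begin{align}
U^+_e(r)&=Y_L^+(\al r-p)+U^-_{e-1}(r),\label{r1}\\
U^-_e(r)&=Y_L^-(\al r+1+p)+q^{L+p/\al}\,U^+_{e-1}(r),\label{r2}
\end{align}
where the second terms are absent for $p=0$.

Next take $L\ge1$ and $b=\al(\rho+1)-p$, with $0\le\rho\le k$ and $0\le p\le\al-1$. A segment that arrives at $(L,b)$ from below has been straight since it crossed band $\rho$. One that arrives from above has been straight since it crossed band $\rho+1$. This gives
\begin{align}
Y_L^+(b)&=U^+_{\al(L-1)+p+1}(\rho)+U^-_{\al L-p}(\rho+1),\label{r3}\\
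Y_L^-(b)&=q^L\,U^+_{\al(L-1)+p+1}(\rho)+U^-_{\al L-p}(\rho+1).\label{r4}
\end{align}
Equations (\ref{wall})--(\ref{r4}) and the initial condition determine all these functions.

\subsection{The $q$-multinomials}

For $0\le s,s',p\le\al$, set
\begin{equation}
A_{ss'}=\min(s,s')-\frac{ss'}\al,\qquad
E^{(\al)}_p(m)=\sum_{s,s'}A_{ss'}m_sm_{s'}-\sum_sA_{ps}m_s .
\end{equation}
The rows and columns $0$ and $\al$ of $A$ vanish. The remaining block is the inverse Cartan matrix of $sl(\al)$, which is positive definite. Define
\begin{equation}\label{T}
T_L^{(p)}(d)=\sum_m q^{E_p^{(\al)}(m)}\frac{(q)_L}{(q)_{m_0}\cdots(q)_{m_\al}},
\end{equation}
where the sum is over non-negative integers with $\sum m_s=L$ and $\sum s\,m_s=d$. In particular, $T$ vanishes for non-integer $d$. Reversing the order of the $m_s$ shows that
\begin{equation}\label{Tsym}
T_L^{(p)}(d)=T_L^{(\al-p)}(\al L-d).
\end{equation}
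Replacing $q$ by $1/q$ gives
\begin{equation}\label{g}
g_L^{(p)}(d)\equiv q^{\frac{d(\al L+p-d)}{\al}}\,T_L^{(p)}(d)\Big|_{q\to1/q}
=\sum_m q^{\sum_{s<s'}(s'-s-1)m_sm_{s'}+\sum_s\min(s,p)m_s}\frac{(q)_L}{\prod_s(q)_{m_s}} .
\end{equation}
This is $q^d$ times the multinomial of \cite{War} with superscript $\al-p$ and subscript $\al$. We use Schilling's fundamental recurrence (\cite{Sch}; Proposition~1 of \cite{War}). For $L\ge1$ and $0\le p\le\al$, it reads
\begin{equation}\label{fund}
g_L^{(p)}(d)=\sum_{s=0}^\al q^{L\min(s,p)}\,g_{L-1}^{(\al-s)}(d-s),
\end{equation}
or equivalently
\begin{equation}\label{fundT}
T_L^{(p)}(d)=\sum_{s=0}^pq^{(p-s)d/\al}\,T_{L-1}^{(\al-s)}(d-s)+\sum_{s=p+1}^\al q^{(s-p)(L-d/\al)}\,T_{L-1}^{(\al-s)}(d-s).
\end{equation}

We also need
\begin{equation}\label{R}
R_L^{(p)}(d)=\sum_{s=0}^pq^{s(\al L+p-d)/\al}\,T_L^{(p-s)}(d-s),\qquad R_L^{(-1)}=0 .
\end{equation}
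It is shown in Appendix A that
\begin{equation}\label{Rsym}
R_L^{(p)}(d)=R_L^{(p)}(\al L+p-d).
\end{equation}
For $0\le p\le\al-1$, we then have four relations:
\begin{align}
R_L^{(p)}(d)&=T_L^{(p)}(d)+q^{L+(p-d)/\al}R_L^{(p-1)}(d-1),\label{s1}\\
R_L^{(p)}(d)&=T_L^{(\al-p)}(d-p)+q^{d/\al}R_L^{(p-1)}(d),\label{s2}\\
T_L^{(p)}(d)&=R_{L-1}^{(p)}(d)+q^{L-d/\al}R_{L-1}^{(\al-1-p)}(d-p-1),\label{s3}\\
T_L^{(p+1)}(d)&=q^{d/\al}R_{L-1}^{(p)}(d)+R_{L-1}^{(\al-1-p)}(d-p-1).\label{s4}
\end{align}
The first is immediate from (\ref{R}). The third is (\ref{fundT}), whose first sum equals $R_{L-1}^{(p)}(\al(L-1)+p-d)$ by (\ref{Tsym}). Replacing $d$ by $\al L+p-d$ in (\ref{s1}) gives (\ref{s2}). Replacing $(p,d)$ by $(\al-1-p,\al L-d)$ in (\ref{s3}) gives (\ref{s4}). Both replacements use (\ref{Tsym}) and (\ref{Rsym}).

\subsection{Solving the recurrences}

For $1\le j\le P-1$, let $\sigma_{j,P}(\nu)=\pm1$ if $\nu\equiv\pm j$ modulo $2P$, and $0$ otherwise. We abbreviate $\sigma_{a,N}$ to $\sigma_a$.

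\medskip
\noindent{\bf Finitized characters.} {\it With $b$ as in (\ref{bc}),}
\begin{equation}\label{bos}
Y_L(a,b;q)=\sum_{\nu\in\Z}\sigma_a(\nu)\,q^{\frac{\nu^2-a^2}{4\al N}}\;T_L^{(\al-i)}\Big(\frac{\al L+\nu-b}2\Big).
\end{equation}

To prove this, first ignore (\ref{wall}) and let the paths start at any height $\nu\in\Z$. For $0\le p\le\al-1$ and $b\equiv-p$ modulo $\al$, put
\begin{equation}
\begin{aligned}
y_L^+(b)&=T_L^{(p)}(d),\qquad y_L^-(b)=q^{L-d/\al}\,T_L^{(p+1)}(d), &\qquad d&=\tfrac12(\al L+\nu-b),\\
u^+_{\al L+p+1}(r)&=R_L^{(p)}(d_+), & d_+&=\tfrac12(\al L+p+\nu-\al r),\\
u^-_{\al L+p+1}(r)&=q^{L+(p-d_-)/\al}\,R_L^{(p)}(d_-), & d_-&=\tfrac12(\al L+p+\nu-\al r-1).
\end{aligned}
\end{equation}
With these expressions, (\ref{r1})--(\ref{r4}) become (\ref{s1})--(\ref{s4}) respectively, up to overall powers of $q$. Moreover $y_0^\pm(b)=\delta_{\nu,b}$.

Now multiply by $\sigma_a(\nu)q^{(\nu^2-a^2)/4\al N}$ and sum over $\nu$. The recurrences are preserved, and the initial value is $\delta_{a,b}$ for $1\le b\le N-1$. By (\ref{Rsym}), $q^{\nu^2/4\al N}u_e^+(0)$ is invariant under $\nu\to-\nu$. Likewise, $q^{\nu^2/4\al N}u_e^-(k+1)$ is invariant under $\nu\to2N-\nu$, because its power of $q$ depends on $\nu$ only through $(\nu-N)^2$. Since $\sigma_a$ is odd under both reflections, (\ref{wall}) holds. This proves (\ref{bos}).

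\subsection{The Virasoro characters}

Take $b=\al r$ with $1\le r\le k$. Equations (\ref{XY}), (\ref{g}) and (\ref{bos}) give
\begin{equation}
q^{-\frac{(a-b)(a-b-1)}{4\al}}X_L(a,b;q)=\sum_\nu\sigma_a(\nu)\,q^{\frac{(k+1)(\nu^2-a^2)}{4N}-\frac{r(\nu-a)}2}\;g_L^{(0)}\Big(\frac{\al L+\nu-b}2\Big).
\end{equation}
Let $L\to\infty$ with $\al L\equiv a-b$ modulo 2. Only finitely many $\nu$ contribute at each order, and each $g_L^{(0)}$ tends to $1/(q)_\infty$ (Appendix A). The limit is
\begin{equation}
\frac1{(q)_\infty}\sum_{j\in\Z}\Big(q^{j^2(k+1)N+j(Nr-(k+1)a)}-q^{(j(k+1)+r)(jN+a)}\Big),
\end{equation}
which is the normalized character $\chi_{r,a}$ of $\M(k+1,N)$. For even $\al$, only even $a$ occur. Every character is still obtained, since $N$ is then odd and $\chi_{r,a}=\chi_{k+1-r,N-a}$.

\section{Duality transformation: the $\al$-graded parafermions}

\subsection{The dual characters}

Introduce the theta functions
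\begin{equation}
\Theta_{j,P}(t;q)=\sum_{\nu\in\Z}\sigma_{j,P}(\nu)\,q^{\nu^2/4P}t^\nu,\qquad
\Theta_{1,2}(t;q)=-q^{1/8}t^{-1}(q)_\infty(t^2)_\infty(q/t^2)_\infty .
\end{equation}
The integrable $\widehat{sl}(2)$ characters of level $n$ define the string functions \cite{KP}:
\begin{equation}\label{chi}
\chi_\ell^{(n)}(t)=\frac{\Theta_{\ell+1,n+2}(t;q)}{\Theta_{1,2}(t;q)}=\sum_{\mu\in\Z}c^{(n)}_{\ell,\mu}\,q^{\mu^2/4n}t^\mu,\qquad0\le\ell\le n .
\end{equation}
These vanish unless $\ell\equiv\mu$ modulo 2, and they satisfy
\begin{equation}\label{csym}
c^{(n)}_{\ell,\mu}=c^{(n)}_{\ell,-\mu}=c^{(n)}_{\ell,\mu+2n}=c^{(n)}_{n-\ell,\mu+n}.
\end{equation}
The products $\eta\,c^{(k)}_{\ell,\mu}$ are the $\z_k$ parafermionic characters. We will use the Lepowsky-Primc formula \cite{LP} (see also \cite{SW}):
\begin{equation}\label{LP}
c^{(n)}_{\ell,\ell-2D}=\frac{q^{\frac{(\ell+1)^2}{4(n+2)}-\frac{\ell^2}{4n}-\frac18}}{(q)_\infty}
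\sum_{\substack{m_1,\dots,m_{n-1}\ge0\\ \sum s\,m_s\equiv D\ ({\rm mod}\ n)}}\frac{q^{E^{(n)}_\ell(m)}}{(q)_{m_1}\cdots(q)_{m_{n-1}}} .
\end{equation}

For $0\le\lambda\le\al-1$, $1\le j\le k+1$ and $1\le a\le N-1$, the branching functions of the coset $\M(k+2,N,\al-1)$ are \cite{ACT,TP}
\begin{equation}\label{beta}
\beta^\lambda_{j,a}=\sum_{\nu\in\Z}\sigma_a(\nu)\,q^{\frac{(jN-(k+2)\nu)^2}{4(\al-1)(k+2)N}}\;c^{(\al-1)}_{\lambda,\,j-\nu}.
\end{equation}
We define the $\al$-graded parafermionic characters by
\begin{equation}\label{Zdef}
Z^\lambda_{a,\mu}=\sum_{\ell=0}^k\eta\,c^{(k)}_{\ell,\mu}\;\beta^\lambda_{\ell+1,a},\qquad\mu\in\Z/2k\Z .
\end{equation}

\subsection{Statement of the result}

\noindent{\bf Duality theorem.} {\it Let $\al\ge2$, $k\ge1$, $1\le a\le N-1$, and let $b=\al\rho+i$ be as in (\ref{bc}). Fix $\mu\in\Z/2k\Z$. Put $\lambda=i-1$ if $\mu$ is even and $\lambda=\al-i$ if $\mu$ is odd, and let
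\begin{equation}
\gamma=\frac{a^2}{4\al N}-\frac{i^2}{4\al(\al+1)}+\frac1{24}.
\end{equation}
Then, coefficient by coefficient,}
\begin{equation}\label{main}
\lim_{\substack{L\to\infty\\ L\equiv\rho+\mu\ ({\rm mod}\ 2k)}}q^{\gamma-\frac{(L-\rho)^2}{4k}}\;Y_L(a,b;q)=Z^\lambda_{a,\mu}.
\end{equation}

Every $Z^\lambda_{a,\mu}$ arises in this way. If $\al L\not\equiv a-b$ modulo 2, both sides vanish.

The proof occupies Sects.~4.3--4.6. We sum over $L$ with a variable $t$ and write the result as a contour integral. For large $t$, a single residue dominates, and it is a combination of level-$k$ characters. Until the last step, $q$ is a fixed number in $(0,1)$, and implied constants depend only on $q$, $\al$ and $k$. We write $p=\al-i$.

\subsection{An integral representation}

Let
\begin{equation}
F(t)=q^{\frac{a^2}{4\al N}}\sum_{L\ge0}Y_L(a,b;q)\,\frac{t^L}{(q)_L}.
\end{equation}
A path has a peak in every interval of length $2(k+1)$, so $\wb$ grows quadratically with $L$. There are at most $2^{\al L}$ paths, and so $F$ is entire.

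The exponent in (\ref{T}) does not involve $m_0$ or $m_\al$. Summing over these two variables by Euler's formula gives, for $|t|<1$ and $|z|=1$,
\begin{equation}
\sum_{L,d}T_L^{(p)}(d)\frac{t^Lz^{2d-\al L}}{(q)_L}=\frac{\Pi(t,z)}{(tz^\al)_\infty(tz^{-\al})_\infty},\qquad
\Pi(t,z)=\sum_{m}q^{E_p^{(\al)}(m)}\prod_{s=1}^{\al-1}\frac{(tz^{2s-\al})^{m_s}}{(q)_{m_s}} .
\end{equation}
The series $\Pi$ converges for all $t$ and all $z\ne0$. Put $\Theta(z)=\Theta_{a,N}(z;q^{1/\al})$, so that $\Theta(1/z)=-\Theta(z)$. For $|t|<1$, (\ref{bos}) becomes
\begin{equation}\label{int}
F(t)=\oint_{|z|=1}I(z)\frac{dz}{2\pi{\rm i}z},\qquad
I(z)=-\frac{z^b\,\Theta(z)\,\Pi(t,z)}{(tz^\al)_\infty(tz^{-\al})_\infty}.
\end{equation}

The poles $z^\al=tq^j$ lie inside the contour and the poles $z^{-\al}=tq^j$ lie outside ($j\ge0$). For non-real $t$, the two families lie on different rays of the $z^\al$-plane. We can therefore continue (\ref{int}) in $t$ by deforming the contour. Take
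\begin{equation}
|t|=q^{-\tau},\qquad\tau\in\Z+\tfrac14,\qquad\tau>1,
\end{equation}
and move the contour back to the unit circle. This gives
\begin{equation}\label{res}
F(t)=\oint_{|z|=1}I(z)\frac{dz}{2\pi{\rm i}z}+\sum_{0\le j<\tau}\bigg(\sum_{z^\al=tq^j}{\rm Res}\,\frac{I(z)}z-\sum_{z^{-\al}=tq^j}{\rm Res}\,\frac{I(z)}z\bigg).
\end{equation}
Because $2\tau\notin\Z$, the poles stay simple, and (\ref{res}) extends by continuity to the two real points of the circle.

\subsection{Locating the dominant residue}

Write $|z|^\al=q^{-\omega}$. Every term of (\ref{res}) has $|\omega|\le\tau$. We bound the factors of $I$ in turn.

\medskip
\noindent(i) We have $|z^b|=q^{-(\rho+1)\omega+p\omega/\al}$. Completing the square in the theta series gives
\begin{equation}
\Theta(z)=O\big(q^{-(k+1+1/\al)\omega^2}\big).
\end{equation}

\noindent(ii) Let $\langle\cdot,\cdot\rangle$ be the scalar product on $\mathbb R^{\al-1}$ with matrix $A$, and let $e_s$ be the unit vectors, with $e_0=0$. The summand of $\Pi$ has modulus $q^{\langle m,m-v\rangle}/\prod(q)_{m_s}$, where
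\[
v=(\tau-\omega)e_1+(\tau+\omega)e_{\al-1}+e_p .
\]
Hence $\Pi=O(q^{-\langle v,v\rangle/4})$. Now $A_{11}=A_{\al-1,\al-1}=1-1/\al$, $A_{1,\al-1}=1/\al$, $A_{\al-1,p}=p/\al$ and $A_{1p}\le1-p/\al$. It follows that
\begin{equation}\label{Pb}
\Pi(t,z)=O\Big(q^{-\frac{\tau^2}2-(\frac12-\frac1\al)\omega^2-\frac{\tau-\omega}2-\frac{p\omega}\al}\Big).
\end{equation}

\noindent(iii) Suppose that $|x|=q^{-\xi}$, where $\xi\ge0$ is at distance at least $\frac14$ from $\Z$. Then $1/(x)_\infty=O(q^{\xi(\xi+1)/2})$. The same bound holds at $x=q^{-\xi}$ with integer $\xi$, once the vanishing factor is removed. The two products in (\ref{int}) have $\xi=\tau\pm\omega$. On the unit circle and in each residue, they therefore contribute $O(q^{\tau^2+\omega^2+\tau})$.

\medskip
Multiplying these bounds, each term of (\ref{res}) is $O(q^{f(\omega)})$, with
\begin{equation}
f(\omega)=\tfrac12\tau(\tau+1)-(k+\tfrac12)\omega^2-(\rho+\tfrac12)\omega,\qquad f(\tau)=-k\tau^2-\rho\tau .
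\end{equation}
The difference
\[
f(\omega)-f(\tau)=(\tau-\omega)\big[(k+\tfrac12)(\tau+\omega)+\rho+\tfrac12\big]
\]
is concave in $\omega$. It is at least $\tau$ at $\omega=-\tau$ and at $\omega=\tau-1$, and hence on the whole interval between them. This interval contains all the $O(\tau)$ terms of (\ref{res}) except the residues at $z^\al=t$. Thus
\begin{equation}\label{dom}
F(t)=-\frac1{(q)_\infty(t^2)_\infty}\;\frac1\al\sum_{z^\al=t}z^b\,\Theta(z)\,\Pi(z^\al,z)+O\big(\tau q^{f(\tau)+\tau}\big).
\end{equation}

\subsection{Evaluation of the dominant residue}

Put $D=\sum_{s=1}^{\al-1}s\,m_s$. From the definition of $E_p$,
\[
E_p^{(\al)}(m)=E_p^{(\al-1)}(m)+\frac{D(D-p)}{\al(\al-1)},
\]
and the first term does not depend on $m_{\al-1}$. Therefore
\begin{equation}\label{PW}
\Pi(z^\al,z)=\sum_{D\in\Z}q^{\frac{D(D-p)}{\al(\al-1)}}z^{2D}\,W(D),\qquad
W(D)=\sum_{\sum s\,m_s=D}\frac{q^{E_p^{(\al-1)}(m)}}{(q)_{m_1}\cdots(q)_{m_{\al-1}}} .
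\end{equation}
Eliminate $m_{\al-1}$ from $W(D)$. Dominated convergence and (\ref{LP}) at level $\al-1$ then show that
\[
W(D)-q^{-\frac{(p+1)^2}{4(\al+1)}+\frac{p^2}{4(\al-1)}+\frac18}\;c^{(\al-1)}_{p,p-2D}
\]
is bounded on $\Z$ and tends to zero as $D\to+\infty$.

For $|z|^\al=q^{-\tau}$, the Gaussian factor in (\ref{PW}) has fixed width and is centered at $D=(\al-1)\tau+p/2$. Its maximum is of the order of (\ref{Pb}) at $\omega=\tau$. We may therefore replace $W(D)$ by the string function, at a cost $o(q^{f(\tau)})$ in (\ref{dom}). With $x=2D-p$, this replaces $\Pi(z^\al,z)$ by
\begin{equation}
q^{\frac{i^2}{4\al(\al+1)}-\frac18}\sum_{x\in\Z}q^{\frac{x^2}{4\al(\al-1)}}z^{x+p}\,c^{(\al-1)}_{p,x}.
\end{equation}
At the same cost, we may insert $(q/t^2)_\infty$, which tends to 1, in the denominator of (\ref{dom}). That denominator becomes $-q^{-1/8}t\,\Theta_{1,2}(t;q)$.

Since $b+p=\al(\rho+1)$, the average over the roots of $z^\al=t$ selects the terms with $\nu+x=\al j$, $j\in\Z$. Here $\nu$ is the summation index of $\Theta$. We find
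\begin{equation}
F(t)=\frac{q^{\frac{i^2}{4\al(\al+1)}}\,t^\rho}{\Theta_{1,2}(t;q)}\sum_{j,\nu\in\Z}\sigma_a(\nu)\,q^{\frac{\nu^2}{4\al N}+\frac{(\al j-\nu)^2}{4\al(\al-1)}}\,c^{(\al-1)}_{p,\,\al j-\nu}\;t^j+o(q^{f(\tau)}).
\end{equation}
The relation $N+\al-1=\al(k+2)$ allows a second diagonalization of the quadratic form:
\begin{equation}
\frac{\nu^2}{4\al N}+\frac{(\al j-\nu)^2}{4\al(\al-1)}=\frac{j^2}{4(k+2)}+\frac{(jN-(k+2)\nu)^2}{4(\al-1)(k+2)N}.
\end{equation}
The double sum is thus $\sum_jB_j\,q^{j^2/4(k+2)}t^j$, where
\begin{equation}\label{Bj}
B_j=\sum_\nu\sigma_a(\nu)\,q^{\frac{(jN-(k+2)\nu)^2}{4(\al-1)(k+2)N}}\;c^{(\al-1)}_{p,\,\al j-\nu}.
\end{equation}
The substitution $\nu\to-\nu$ shows that $B_{-j}=-B_j$. The shift $(j,\nu)\to(j+2(k+2),\nu+2N)$ changes $\al j-\nu$ by $2(\al-1)$, so $B_{j+2(k+2)}=B_j$. The double sum is therefore $\sum_{j=1}^{k+1}B_j\,\Theta_{j,k+2}(t;q)$, and
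\begin{equation}\label{asy}
F(t)=q^{\frac{i^2}{4\al(\al+1)}}\;t^\rho\sum_{\ell=0}^kB_{\ell+1}\,\chi_\ell^{(k)}(t)+o\big(q^{-k\tau^2-\rho\tau}\big),
\end{equation}
uniformly on the circle $|t|=q^{-\tau}$.

Finally, write $\al j-\nu=(j-\nu)+(\al-1)j$ in (\ref{Bj}) and use (\ref{csym}). This gives $B_j=\beta^{\,\al-i}_{j,a}$ for even $j$, and $B_j=\beta^{\,i-1}_{j,a}$ for odd $j$.

\subsection{Extracting the limit}

Apply Cauchy's formula for the coefficient of $t^L$ to (\ref{asy}), choosing $\tau$ within distance 1 of $(L-\rho)/2k$. The error is
\[
o\big(q^{(L-\rho)\tau-k\tau^2}\big)=o\big(q^{(L-\rho)^2/4k}\big).
\]
By (\ref{chi}), we obtain
\begin{equation}
q^{\frac{a^2}{4\al N}-\frac{i^2}{4\al(\al+1)}-\frac{(L-\rho)^2}{4k}}\;\frac{Y_L(a,b;q)}{(q)_L}=\sum_{\ell=0}^kc^{(k)}_{\ell,L-\rho}\,B_{\ell+1}+o(1).
\end{equation}
Only $\ell\equiv\mu$ modulo 2 contributes, and then $B_{\ell+1}=\beta^\lambda_{\ell+1,a}$ with $\lambda$ as in the theorem. Multiplying by $\eta$ proves (\ref{main}) for each $q\in(0,1)$.

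It remains to pass to the coefficients. Extend a path of length $L$ by going straight up to the height $\al k+i$, straight down to the height $i$, and straight up to $b$. Both turns occur at integer abscissae, so the result is an allowed path of length $L+2k$. It has one more peak, at
\[
x=L-\rho+k=\frac{(L+2k-\rho)^2-(L-\rho)^2}{4k}.
\]
This injection preserves the exponent on the left of (\ref{main}). The coefficients there are thus non-negative integers that do not decrease with $L$. By monotone convergence, their limits form a series that converges to $Z^\lambda_{a,\mu}$ on $(0,1)$. The two series coincide, which completes the proof. \hfill$\square$

\subsection{Examples}

For $\al=2$, the non-zero string functions of level $\al-1$ equal $1/\eta$, and (\ref{beta}) gives the characters of $\M(k+2,2k+3)$. The integrable $\widehat{osp}(1|2)_k$ modules decompose as sums over $\ell$ of $\widehat{sl}(2)_k$ modules tensored with these Virasoro modules \cite{FY,CFK}. For odd $a$, (\ref{Zdef}) is therefore a character of $\widehat{osp}(1|2)_k/\widehat u(1)$. The case $b=1$ of the theorem is the duality of \cite{JM}.

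For $\al=3$, the second factor in (\ref{Zdef}) comes from the superconformal minimal model ${\cal SM}(k+2,3k+4)$. Take $k=2$, $a=b=1$ and $\mu=0$. Then $c=-7/10$ and
\[
Z^0_{1,0}=q^{7/240}(1+2q^2+\cdots).
\]
Write $\pm$ for NE and SE edges. The ground state repeats the word $+^6-^6$. The two paths at level 2 begin with
\[
+^3-^3+^3-^3\qquad\text{and}\qquad+^3-\,+^5-^5+^4-^6,
\]
and continue as the ground state. For these words, $\wb-L^2/8$ equals $(1+3)-2$ and $(1+3+6)-8$ respectively.

\section{Coset description of the dual models}

Let $\kappa=-k/(k+1)$ and $Q=q^{k+1}$, and define
\begin{equation}
J(x;q)=(x)_\infty(q/x)_\infty(q)_\infty,\qquad
\Delta(q)=\frac{(q)_\infty^3\,J(z^2;q)}{J(-zy;q)\,J(-z/y;q)} .
\end{equation}
The irreducible vacuum character of $\widehat{sl}(2|1)_\kappa$ is the product $\Delta(Q)/\Delta(q)$, where $z$ and $y$ are conjugate to the $sl(2)$ and $u(1)$ charges \cite{BHT,HT}. It has the decomposition
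\begin{equation}\label{dec}
\frac{\Delta(Q)}{\Delta(q)}=\sum_{\ell=0}^k\frac{\Theta_{\ell+1,k+2}(z;Q)}{\Theta_{1,2}(z;q)}\sum_{\mu\in\Z}c^{(k)}_{\ell,\mu}\,q^{\frac{(k+1)\mu^2}{4k}}y^\mu .
\end{equation}
The theta quotients are admissible characters of $\widehat{sl}(2)_\kappa$. Decompositions of this form were conjectured by Hayes and Taormina \cite{HT} and studied further in \cite{BFST}. A direct proof of (\ref{dec}) is given in Appendix B.

The functions (\ref{beta}) satisfy the branching rule \cite{ACT,TP}
\begin{equation}
\Theta_{j,k+2}(z;Q)\;\chi^{(\al-1)}_\lambda(z)=\sum_{a=1}^{N-1}\beta^\lambda_{j,a}\;\Theta_{a,N}(z;Q).
\end{equation}
Combining it with (\ref{dec}) and (\ref{Zdef}) gives the following result.

\medskip
\noindent{\bf Coset description.} {\it The dual limits (\ref{main}) are the coefficients in the expansion
\begin{equation}
\frac{\Delta(Q)}{\Delta(q)}\;\chi_\lambda^{(\al-1)}(z)=\sum_{a=1}^{N-1}\sum_{\mu\in\Z}Z^\lambda_{a,\mu}\;\frac{\Theta_{a,N}(z;Q)}{\Theta_{1,2}(z;q)}\;\frac{q^{\frac{(k+1)\mu^2}{4k}}y^\mu}{\eta}.
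\end{equation}
That is, they are the branching functions of the coset (\ref{coset}).}
\medskip

Since $\widehat{sl}(2|1)$ has central charge zero, that of the coset is
\[
c=\frac{3(\al-1)}{\al+1}-\Big(3-\frac{6(k+1)}N\Big)-1,
\]
as stated in (\ref{coset}). The paths provide a check. For $a=b=1$ and $L\in2k\Z$, the path made of repeated words $+^{\al k}-^{\al k}$ has $\wb=L^2/4k$. It contributes $q^\gamma$ to (\ref{main}), and at $a=i=1$ one has $\gamma=-c/24$.

The path data now have a direct meaning. The initial height selects a module of the diagonal $\widehat{sl}(2)$. The length, shifted by $\rho$, is the $u(1)$ charge modulo $2k$. The final height modulo $\al$ selects the module of $\widehat{sl}(2)_{\al-1}$. The diagonal algebra has level $N/(k+1)-2$, which is the level whose Drinfeld-Sokolov reduction is $\M(k+1,N)$. Both members of the dual pair are thus obtained from the same admissible algebra.

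\section{Conclusion}

The dualities of \cite{ABF} and \cite{JM} are the first two members of an infinite family. For every $\al$, one set of paths gives the characters of $\M(k+1,\al k+\al+1)$ when its straight vertices are weighted, and those of the coset (\ref{coset}) when its peaks are weighted. In the classification of \cite{TP}, this supplies a theory for the value $M=1$.

Our results concern characters. For $\al\ge3$, we have not constructed a quasi-particle basis of the dual theory, nor a Fermi-gas form of the finitized characters like the one found in \cite{JM} for $\al=2$. We also have not derived the weight from the face weights of the $\al\times\al$ fused Forrester-Baxter models, although the case $\al=2$ \cite{FPV} suggests that this is possible.

\appendix

\section{Two properties of the $q$-multinomials}

\subsection{The symmetry (\ref{Rsym})}

This symmetry is closely related to the tautologies of \cite{War}. For $0\le p\le\al$, put
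\[
G_L^{(p)}(z)=\sum_dg_L^{(p)}(d)\,z^d,\qquad S_L^{(p)}(z)=\sum_{s=0}^pz^sG_L^{(p-s)}(z),\qquad S_L^{(-1)}=0 .
\]
By (\ref{g}) and (\ref{R}), the coefficient of $z^d$ in $S_L^{(p)}$ is $q^{d(\al L+p-d)/\al}$ times $R_L^{(p)}(d)|_{q\to1/q}$. It suffices therefore to prove that
\begin{equation}\label{pal}
S_L^{(p)}(z)=z^{\al L+p}S_L^{(p)}(1/z).
\end{equation}
This is clear for $S_0^{(p)}=1+z+\cdots+z^p$. For $L\ge1$, insert $G_{L-1}^{(s)}=S_{L-1}^{(s)}-zS_{L-1}^{(s-1)}$ in (\ref{fund}). With $\epsilon_0=1$ and $\epsilon_s=q^{Ls}-q^{L(s-1)}$ for $s\ge1$, we get
\[
G_L^{(p)}=\sum_{s=0}^p\epsilon_s\,z^sS_{L-1}^{(\al-s)},\qquad
S_L^{(p)}=\sum_{s=0}^p\epsilon_s\,(z^s+\cdots+z^p)\,S_{L-1}^{(\al-s)} .
\]
By induction on $L$, each term of the last sum has the symmetry (\ref{pal}).

\subsection{The limit of $g_L^{(0)}$}

Fix $\delta=2d-\al L$, and consider the terms of (\ref{g}), with $p=0$, whose exponent is at most $K$. Some $m_s$ is at least $L/(\al+1)$, which exceeds $K$ for large $L$. Then only $m_{s-1}$, $m_s$ and $m_{s+1}$ can be non-zero, and
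\[
m_{s-1}m_{s+1}\le K,\qquad(2s-\al)L+2(m_{s+1}-m_{s-1})=\delta .
\]
For large $L$, this forces $|2s-\al|\le1$.

If $\al$ is odd, one of $m_{s\pm1}$ is at least $(L-|\delta|)/2$, so the other vanishes. The only term left is $(q)_L/\big((q)_{(L+\delta)/2}(q)_{(L-\delta)/2}\big)$, which tends to $1/(q)_\infty$.

If $\al$ is even, then $s=\al/2$. The sum tends to $\sum_{m'-m=\delta/2}q^{mm'}/\big((q)_m(q)_{m'}\big)$. This equals $1/(q)_\infty$ by the Durfee rectangle identity.

\section{Decomposition of the $\widehat{sl}(2|1)$ vacuum character}

We prove (\ref{dec}) from two known formulae. Write $\sum'=\sum_{r,s\ge0}-\sum_{r,s<0}$. The first formula is Kronecker's identity,
\[
\Delta(Q)={\sum}'(-1)^{r+s}Q^{rs}(zy)^r(z/y)^s,\qquad Q<|zy|,\,|z/y|<1 .
\]
The second is the Hecke form of the string functions \cite{KP,HM}. For $0\le\ell\le k$ and $\mu\equiv\ell$ modulo 2,
\[
c^{(k)}_{\ell,\mu}=\frac{q^{\frac{(\ell+1)^2}{4(k+2)}-\frac{\mu^2}{4k}-\frac18}}{(q)_\infty^3}\,H_{\ell,\mu},\qquad
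H_{\ell,\mu}={\sum}'(-1)^{r+s}q^{(k+1)rs+\frac{r(r+1+\ell+\mu)}2+\frac{s(s+1+\ell-\mu)}2}.
\]

Consider
\[
\Phi(z)=\Theta_{1,2}(z;q)\frac{\Delta(Q)}{\Delta(q)}=-\frac{q^{1/8}}{z\,(q)_\infty^3}\,J(-zy;q)\,J(-z/y;q)\,\Delta(Q).
\]
The poles of $\Delta(Q)$ are cancelled, so $\Phi$ is holomorphic for $z\ne0$. The relations $J(qx;q)=J(1/x;q)=-J(x;q)/x$ give
\[
\Phi(1/z)=-\Phi(z),\qquad\Phi(Qz)=Q^{-k-2}z^{-2k-4}\,\Phi(z).
\]
Hence $\Phi$ is a linear combination of the $\Theta_{\ell+1,k+2}(z;Q)$, $0\le\ell\le k$. It is determined by its coefficients of $z^{-\ell-1}$.

Expand the two factors $J$ by the triple product identity, and $\Delta(Q)$ by Kronecker's identity. The coefficient of $z^{-\ell-1}y^{-\mu}$ vanishes unless $\mu\equiv\ell$ modulo 2, in which case it is
\[
-\frac{q^{\frac18+\frac{\ell^2+\mu^2}4+\frac\ell2}}{(q)_\infty^3}\,H_{\ell,\mu}=-Q^{\frac{(\ell+1)^2}{4(k+2)}+\frac{\mu^2}{4k}}\;c^{(k)}_{\ell,\mu}.
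\]
Together with $c^{(k)}_{\ell,\mu}=c^{(k)}_{\ell,-\mu}$, this gives (\ref{dec}).

\end{document}
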